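\documentclass[a4paper,11pt]{article}

\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{url,hyperref}
\usepackage{enumerate}

\DeclarePairedDelimiter{\floor}{\lfloor}{\rfloor}
\DeclarePairedDelimiter{\ceil}{\lceil}{\rceil}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}
\newtheorem{prob}{Problem}

\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ex}{\mathbb E}

\title{Sharp local-to-global bounds for the cover numbers of hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that any $p$ edges of an $r$-uniform hypergraph can be covered by $t$ vertices. In 1992, Erd\H{o}s, Fon-Der-Flaass, Kostochka and Tuza asked for the largest possible cover number $f(r,p,t)$ of such a hypergraph, and proved that $f(r,p,t)=O(rp^{-1/t})$ for fixed $t$. The leading constant has remained unknown for every $t\ge2$. For $t=2$, Kostochka showed that it lies between $1$ and $1.3$.

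We show that the constant is $1$ for every $t$: we have $f(r,p,t)=(1+o(1))rp^{-1/t}$ whenever $p$ and $rp^{-1/t}$ tend to infinity. The bound is attained by $r$-partite hypergraphs. We also treat the earlier problem of Erd\H{o}s, Hajnal and Tuza, in which the condition is imposed on all subhypergraphs with at most $p$ vertices. Here we show that the largest cover number is $(1+o(1))\frac{tr}{t+1}\big(\frac{r}{(t+1)p}\big)^{1/t}$ whenever $r\ll p\ll r^{t+1}$.
\end{abstract}

\section{Introduction}

All hypergraphs in this paper are finite, and we identify a hypergraph with its set of edges. A \emph{cover} of a hypergraph $\cH$ is a set of vertices that meets every edge, and the \emph{cover number} $\tau(\cH)$ is the size of a smallest cover. We say that $\cH$ has \emph{property $(p,t)$} if every subhypergraph with at most $p$ edges has a cover of size at most $t$. We are interested in how strongly this local condition restricts the cover number of $\cH$ itself.

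\begin{dfn}
For $p>t\ge1$ and $r\ge 2$, let
\[ f(r,p,t)=\max\{\tau(\cH):\cH\text{ is $r$-uniform and has property }(p,t)\}. \]
\end{dfn}

The problem of determining this function was posed by Erd\H{o}s, Fon-Der-Flaass, Kostochka and Tuza~\cite{EFKT}, following related work of Erd\H{o}s, Hajnal and Tuza~\cite{EHT}. The two ends of the range of $p$ are classical. Property $(t+1,t)$ says that there are no $t+1$ pairwise disjoint edges, and so $f(r,t+1,t)=rt$. At the other end, Bollob\'as's theorem on critical hypergraphs~\cite{Bollobas} gives $f(r,p,t)=t$ for $p\ge\binom{r+t}{t}$.

The case $t=1$, in which any $p$ edges have a common vertex, is also well understood. There one chooses edges one by one so as to shrink their intersection, and finds that the answer is about $r/p$. The exact bound for $r$-partite hypergraphs and $p\ge3$ is $\floor{(r-1)/p}+1$. This is due to Kir\'aly~\cite{Kiraly}, and was extended to larger intersections by Bishnoi, Das, Morris and Szab\'o~\cite{BDMS} in their work on Ryser's Conjecture.

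Much less is known for $t\ge2$. In~\cite{EFKT} it was shown that $f(r,p,2)$ equals $2r$, $\ceil{3r/2}$, $\ceil{5r/4}$ and $r$ for $p=3,4,5$ and $6$ respectively, while Fon-Der-Flaass, Kostochka and Woodall~\cite{FKW} placed $f(r,7,2)$ between roughly $3r/4$ and $7r/8$. For large $p$, the authors of~\cite{EFKT} proved that
\[ f(r,p,t)=O\big(rp^{-1/t}\big)\qquad\text{for every fixed }t, \]
and complete hypergraphs give a lower bound of $(1-o(1))rp^{-1/t}$. Kostochka~\cite{Kostochka} narrowed the gap for $t=2$, proving that $f(r,p,2)\le(1.3+o(1))r/\sqrt p$ when $p$ is large and $r$ is much larger still. More recently, Buci\'c, Kor\'andi and Sudakov~\cite{BKS} connected the problem to covering random graphs by monochromatic trees, and obtained general bounds with an emphasis on the case $t=r$. To our knowledge, the asymptotics of $f(r,p,t)$ for large $p$ have not been determined for any $t\ge2$.

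\subsection{Our results}

Our main result closes the gap for every fixed $t$, uniformly in $r$.

\begin{thm}\label{thm:main}
For every $t\ge1$ and $\eps>0$ there is some $K$ such that, for all $p\ge K$ and all $r$,
\[ rp^{-1/t}\le f(r,p,t)\le(1+\eps)\,rp^{-1/t}+K. \]
Moreover, the lower bound is attained by an $r$-partite hypergraph.
\end{thm}

In particular, $f(r,p,t)=(1+o(1))rp^{-1/t}$ whenever both $p$ and $rp^{-1/t}$ tend to infinity, and the same holds if we only allow $r$-partite hypergraphs. The lower bound comes from a known construction, so the content of the theorem is the upper bound. We prove it in the following form, which says that a hypergraph with large cover number has a short certificate that $t$ vertices do not cover it.

\begin{thm}\label{thm:edges}
For every $t\ge1$ and $\eps>0$ there is some $K$ such that the following holds for all reals $x\ge K$ and $r\ge Kx$. If every edge of $\cH$ has at most $r$ vertices and $\tau(\cH)>x$, then $\cH$ has a subhypergraph $\cF$ with $\tau(\cF)>t$ and
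\[ |\cF|\le(1+\eps)(r/x)^t. \]
\end{thm}

Our starting point is the method of~\cite{BDMS}. One fixes a few edges, blocks the vertices of highest degree with respect to them, and asks what an edge avoiding the blocked vertices can look like. For $t=1$ this leads to an intersection of a few edges that no further edge can shrink by much. Such a set is almost contained in every edge, and it contains every vertex that could still be a cover.

For $t\ge2$ a cover can meet different edges in different vertices, and so need not meet this intersection. We show in Proposition~\ref{prop:kernel} that a set with the same two properties can nevertheless be found, once we block a small set of vertices and spend a negligible number of edges. Applying this $t$ times locates the vertices of a potential cover one after another, in sets that depend on the earlier vertices. The saving comes from the fact that many of these sets are almost contained in a single edge, and so their union has at most $(1+o(1))r$ vertices. This lets us treat $\cH$ as if it were complete, and finish with a covering design.

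\subsection{Subhypergraphs with few vertices}

In the original problem of Erd\H{o}s, Hajnal and Tuza~\cite{EHT}, a subhypergraph is measured by the number of vertices it spans. Let $g(r,p,t)$ be the largest cover number of an $r$-uniform hypergraph in which every set of edges spanning at most $p$ vertices has a cover of size at most $t$. The problem was raised in~\cite{EHT} for all $t$ and studied there for $t=1$. Our method gives the asymptotics for every $t$, this time with a different constant. We write
\[ \kappa_t=\max_{0\le y\le1}y^t(1-y)=\frac{t^t}{(t+1)^{t+1}}. \]

\begin{thm}\label{thm:vertices}
Fix $t\ge1$. If $p/r\to\infty$ and $r^{t+1}/p\to\infty$, then
\[ g(r,p,t)=(1+o(1))\left(\frac{\kappa_t\,r^{t+1}}{p}\right)^{1/t}, \]
and the lower bound is attained by $r$-partite hypergraphs.
\end{thm}

\paragraph{Organisation of the paper.}
Section~\ref{sec:lower} describes the construction behind both lower bounds. We prove Theorems~\ref{thm:main} and~\ref{thm:edges} in Section~\ref{sec:upper}, and build on that argument to prove Theorem~\ref{thm:vertices} in Section~\ref{sec:vertices}. In Section~\ref{sec:further} we give an application to monochromatic covers and discuss the ranges that remain open.

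\section{Proofs of the main results}

We begin with the lower bounds, which are short, and then turn to the upper bounds for $f$ and for $g$.

\subsection{Lower bound construction}\label{sec:lower}

Our hypergraphs consist of a complete core, with each edge padded by vertices of degree one. The case $m=r$ below is the construction of~\cite{BDMS}, and padded hypergraphs of this kind also appear in~\cite{EHT,BKS}.

\begin{dfn}
For integers $0\le\ell<m\le r$, the hypergraph $\cH^r_{m,\ell}$ has a \emph{core} $C$ of $m$ vertices and an edge $e_D$ for each $\ell$-subset $D\subseteq C$. This edge consists of $C\setminus D$ together with $r-m+\ell$ vertices that lie in no other edge.
\end{dfn}

This hypergraph is $r$-partite: place the core vertices in distinct parts, and place the remaining vertices of $e_D$ in the parts missed by $C\setminus D$.

\begin{prop}\label{prop:lower}
We have $\tau(\cH^r_{m,\ell})=\ell+1$. If $\cF\subseteq\cH^r_{m,\ell}$ has $\tau(\cF)>t$, then $\ell\ge t$, and $\cF$ has at least $(m/\ell)^t$ edges and spans at least $(r-m)(m/\ell)^t$ vertices.
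\end{prop}

\begin{proof}
In any cover, a vertex outside the core can be replaced by a core vertex of its unique edge. A subset of $C$ is a cover precisely when it is contained in no $\ell$-subset of $C$, and so the cover number is $\ell+1$.

If $\tau(\cF)>t$, then $\ell\ge t$, and every $t$-subset of $C$ lies in some $D$ with $e_D\in\cF$. Hence $|\cF|\ge\binom mt/\binom\ell t\ge(m/\ell)^t$. Finally, each edge has at least $r-m$ vertices of its own.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:main} and~\ref{thm:vertices}]
For Theorem~\ref{thm:main}, take $m=r$ and $\ell=\ceil{rp^{-1/t}}-1$. Since $\ell<rp^{-1/t}$, every subhypergraph with cover number above $t$ has more than $p$ edges. Thus $f(r,p,t)\ge\ell+1\ge rp^{-1/t}$.

For Theorem~\ref{thm:vertices}, note that the hypotheses imply $r\to\infty$. Take $m=\floor{tr/(t+1)}$ and $\ell=\ceil{m((r-m)/p)^{1/t}}-1$, which is less than $m$ as $p>r$. Every subhypergraph with cover number above $t$ spans more than $p$ vertices, and $m^t(r-m)=(1+o(1))\kappa_tr^{t+1}$, so $\ell+1$ is as large as required.
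\end{proof}

\subsection{Upper bounds}\label{sec:upper}

We first fix some terminology. All subhypergraphs are taken to have the same vertex set as their host.

\begin{dfn}
Given positive reals $r$ and $x$, an \emph{$(r,x)$-system} is a hypergraph $\cH$ with $\tau(\cH)>x$ whose edges have at most $r$ vertices each. We always write $q=r/x$. For a set $X$ of vertices, $\cH-X$ denotes the set of edges disjoint from $X$. A family of edges \emph{eliminates} a set $T$ if one of its edges is disjoint from $T$.
\end{dfn}

Our task is thus to eliminate all sets of at most $t$ vertices with few edges. The following facts will be used without further comment.

\begin{obs}
Let $\cH$ be an $(r,x)$-system.
\begin{enumerate}[(i)]
\item Every set of at most $x$ vertices is disjoint from some edge. If $|X|\le x/2$, then $\cH-X$ is an $(r,x/2)$-system.
\item If $\cF\subseteq\cH-X$ eliminates $T\setminus X$, then $\cF$ eliminates $T$.
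\item For $y\ge1$, a set of $m$ vertices can be split into at most $2m/y+1$ pieces of size at most $y$.
\end{enumerate}
\end{obs}

The next lemma is a standard branching argument. It already gives the order of magnitude found in~\cite{EFKT}, and we shall use it to dispose of error terms.

\begin{lem}\label{lem:branch}
For every $k\ge0$ there is a constant $C_k$ such that the following holds. If $\cH$ is an $(r,x)$-system with $x\ge2^{k+1}$ and $q\ge1$, and $|X|\le x/2$, then some family of at most $C_kq^k$ edges eliminates every set $T$ with $|T\setminus X|\le k$.
\end{lem}

\begin{proof}
We show by induction on $k$ that, whenever $x\ge2^k$ and $q\ge1$, all sets of size at most $k$ can be eliminated with $c_kq^k$ edges, for some constant $c_k$. The lemma follows, with $C_k=2^kc_k$, by applying this to $\cH-X$.

For $k=0$ a single edge suffices. For $k\ge1$, take an edge $e$ and split it into at most $5q$ pieces of size at most $x/2$. For each piece $P$, take $c_{k-1}(2q)^{k-1}$ edges of $\cH-P$ that eliminate all sets of size at most $k-1$. A set $T$ of size at most $k$ either misses $e$ or satisfies $|T\setminus P|\le k-1$ for some $P$, and is eliminated in both cases.
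\end{proof}

We now come to the main tool. Within any set $F$ of at most $r$ vertices, it finds a subset $L$ that is almost contained in every edge, once a small set $X$ has been blocked. The rest of $F$ can be dealt with at negligible cost.

\begin{prop}\label{prop:kernel}
For every $k\ge0$ and $0<\eta<1$ there is some $K$ such that the following holds. Let $\cH$ be an $(r,x)$-system with $x,q\ge K$, and let $F$ be a set of at most $r$ vertices. Then there are vertex sets $X$ and $L\subseteq F$ and a family $\cF\subseteq\cH$ such that
\begin{enumerate}[(a)]
\item $|X|\le\eta x$, and $|L\setminus e|\le\eta r$ for every $e\in\cH-X$;
\item $|\cF|\le\eta q^{k+1}$, and $\cF$ eliminates every set of size at most $k+1$ that meets $F\setminus L$.
\end{enumerate}
\end{prop}

We postpone the proof to the end of this subsection. Apply the proposition with $k-1$ and $\eta/2$, taking $F$ to be an edge, and add that edge to $\cF$. Since a set disjoint from $L$ either misses $F$ or meets $F\setminus L$, we obtain the form that we need.

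\begin{cor}\label{cor:kernel}
For every $k\ge1$ and $0<\eta<1$ there is some $K$ such that the following holds. In every $(r,x)$-system $\cH$ with $x,q\ge K$, there are sets $X$ and $L$ satisfying (a), with $|L|\le r$, and a family of at most $\eta q^k$ edges that eliminates every set of size at most $k$ disjoint from $L$.
\end{cor}

We now describe the setup for both upper bounds. Fix $t\ge1$ and $0<\eps<1/100$. Choose integers $j$ and $N$, a real $\eta>0$ and a real $K$, in this order, so that
\[ 1/K\ll\eta\ll1/N\ll1/j\ll\eps,1/t; \]
that is, each is sufficiently small in terms of those to its right. The constants implicit in $O(\cdot)$ depend only on $t$. Let $\cH$ be an $(r,x)$-system with $x,q\ge K$, and fix an ordering of its vertices. Set $M=\ceil{jq}$, so that $r/M\le x/j$.

Give each vertex a \emph{label}, chosen uniformly from $[M]$ and independently of all other labels. We write $V_c$ for the set of vertices with label $c$, and $V_S=\bigcup_{c\in S}V_c$. A \emph{word} over $S\subseteq[M]$ is a finite sequence of labels from $S$, with repetition allowed. A word is \emph{short} if its length is less than $t$.

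\begin{dfn}\label{def:tree}
For each word $w$ of length $i\le t$, we recursively define a set $Z(w)$ of size at most $ix/(2t)$. For the empty word, $Z(w)=\emptyset$. Suppose $w$ has length $i<t$ and $Z(w)$ is defined.
\begin{itemize}
\item Apply Corollary~\ref{cor:kernel} with $k=t-i$ to the $(r,x/2)$-system $\cH-Z(w)$, and call the resulting sets and family $X(w)$, $L(w)$ and $\cF(w)$. We make this choice by a rule that is fixed in advance and depends only on $Z(w)$ and $i$.
\item For $c\in[M]$, let $P(wc)$ consist of the first $\floor{x/(2t)}$ vertices of $L(w)\cap V_c$, or of all of them if there are fewer. Set $Z(wc)=Z(w)\cup P(wc)$.
\item Let $R(w)=L(w)\setminus\bigcup_{c}P(wc)$ be the set of vertices left over.
\end{itemize}
\end{dfn}

Call a set $\Sigma$ of short words \emph{closed} if it contains all prefixes of its members, and let $U(\Sigma)=\bigcup_{w\in\Sigma}L(w)$. We say that $B\subseteq[M]$ is \emph{balanced} if, for every $S\subseteq B$ and every closed set $\Sigma$ of short words over $B$,
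\begin{equation}\label{eq:balanced}
|U(\Sigma)\cap V_S|\le\frac{|S|}{M}\,|U(\Sigma)|+\eps x.
\end{equation}
Although the sets $L(w)$ depend on the labelling, they cannot favour any particular labels.

\begin{lem}\label{lem:random}
Each set $B$ of at most $N$ labels is balanced with probability at least $1-\eta$, and each short word $w$ satisfies $\Ex|R(w)|\le M$.
\end{lem}

\begin{proof}
The set $L(w)$ is determined by the labels of the vertices in the sets $L(w')$, where $w'$ ranges over the proper prefixes of $w$. Given a closed set $\Sigma$, go through its words in order of length, and for each $w$ reveal, one at a time, those labels in $L(w)$ that are still hidden. At each step, the next vertex is determined by the labels seen so far. Hence the labels of $U(\Sigma)$ form an initial segment, of random length at most $|\Sigma|r$, of a sequence of independent uniform labels.

There are at most $N^t$ short words over $B$. For fixed $S$ and $\Sigma$, the number of labels from $S$ among the first $\floor{N^tr}$ terms of the sequence has variance at most $N^tr\cdot N/M\le N^{t+1}x$. By Kolmogorov's maximal inequality, \eqref{eq:balanced} fails with probability at most $N^{t+1}/(\eps^2x)$. There are at most $2^{N+N^t}$ choices for $S$ and $\Sigma$, and $x\ge K$, so the first claim follows.

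For the second, let $\Sigma$ consist of $w$ and its prefixes. Then $|L(w)\cap V_c|$ is bounded above by a binomial random variable $Y$ with mean $\mu\le tr/M\le tx/j$. Setting $a=\floor{x/(2t)}$, we have $a-\mu\ge x/(4t)$, and so
\[ \Ex\max\{Y-a,0\}\le\frac{\Ex(Y-\mu)^2}{a-\mu}\le\frac{4t^2}{j}\le1. \]
Summing over $c\in[M]$ gives $\Ex|R(w)|\le M$.
\end{proof}

We next show that a negligible number of edges confines all potential covers to the sets $Z(w)$.

\begin{lem}\label{lem:confine}
There is a family $\cF_0\subseteq\cH$, depending on the labelling, with $\Ex|\cF_0|\le\eps q^t$ and the following property. Every set of at most $t$ vertices that is not eliminated by $\cF_0$ lies in $Z(w)$ for some word $w$ of length $t$.
\end{lem}

\begin{proof}
For each word $w$ of length $i<t$, put $\cF(w)$ into $\cF_0$. Also split $R(w)$ into at most $4t|R(w)|/x+1$ pieces of size at most $x/(2t)$. For each such piece $Q$, add the family given by Lemma~\ref{lem:branch} for $X=Z(w)\cup Q$ and $k=t-i-1$. By Lemma~\ref{lem:random},
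\[ \Ex|\cF_0|\le\sum_{i=0}^{t-1}M^i\left(\eta(2q)^{t-i}+\Big(\frac{4tM}{x}+1\Big)C_{t-i-1}q^{t-i-1}\right)=O\left(j^t\Big(\eta+\frac1x+\frac1q\Big)q^t\right), \]
which is at most $\eps q^t$.

Now suppose that $|T|\le t$ and that $\cF_0$ does not eliminate $T$. We find, for each $0\le i\le t$, a word $w$ of length $i$ with $|T\setminus Z(w)|\le t-i$. The empty word works for $i=0$. Given such a word of length $i<t$, the family $\cF(w)$ does not eliminate $T\setminus Z(w)$, and so this set contains a vertex $v\in L(w)$. If $v$ were in a piece $Q$ of $R(w)$, we would have $|T\setminus(Z(w)\cup Q)|\le t-i-1$, and $T$ would be eliminated. Hence $v\in P(wc)$ for some $c$, and the word $wc$ works for $i+1$.
\end{proof}

It remains to avoid each set $Z(w)$ with $w$ of length $t$. Let us say that a family of edges \emph{clears} $S\subseteq[M]$ if it eliminates $Z(w)$ for every word $w$ of length $t$ over $S$. Since $|Z(w)|\le x/2$, we can always clear $S$ with $|S|^t$ edges. The next lemma shows that one edge is often enough. We write $U(S)$ for the union of the sets $L(w)$ over all short words $w$ over $S$, and set $W=U([M])$. The statement about $W$ will only be needed in Section~\ref{sec:vertices}.

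\begin{lem}\label{lem:block}
Let $B$ be a balanced set of at most $N$ labels, and let $S\subseteq S'\subseteq B$.
\begin{enumerate}[(i)]
\item If $|S|\le(1-4\eps)j$, then $|U(S)|\le(1+\eps)r$.
\item If $\rho>0$ satisfies $|U(S)|\le\rho r$ and $\rho|S'|\le(1-2\eps)j$, then a single edge $e$ clears $S$, and it can be chosen so that $|e\cap W|\ge\min\{|U(S')|,\rho r\}-\eps r$.
\end{enumerate}
\end{lem}

\begin{proof}
List the short words over $S'$ as $w_1,\dots,w_m$, where $m\le N^t$: first those over $S$ in order of length, and then the others in order of length. Every initial segment of this list is closed. Let $U_k=L(w_1)\cup\dots\cup L(w_k)$, with $U_0=\emptyset$, and put $U_{m+1}=U_m$.

Suppose that $\rho|S'|\le(1-2\eps)j$, and that $0\le k\le m$ satisfies $|U_k|\le\rho r$. By~\eqref{eq:balanced}, the set
\[ A=(U_k\cap V_{S'})\cup X(w_1)\cup\dots\cup X(w_m) \]
has size at most $(1-2\eps)x+\eps x+N^t\eta x\le x$, and so some edge $e$ is disjoint from it. If $w$ is a word over $S'$ whose proper prefixes are all among $w_1,\dots,w_k$, then $Z(w)\subseteq U_k\cap V_{S'}\subseteq A$. In particular, for each $i\le\min\{k+1,m\}$, the edge $e$ avoids $Z(w_i)\cup X(w_i)$, and therefore misses at most $\eta r$ vertices of $L(w_i)$. Thus
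\begin{equation}\label{eq:inside}
|U_{k+1}\setminus e|\le N^t\eta r\le\eps r.
\end{equation}

For (i), take $S'=S$ and $\rho=1+\eps$. By~\eqref{eq:inside}, $|U_k|\le(1+\eps)r$ implies $|U_{k+1}|\le|e|+\eps r\le(1+\eps)r$, and the claim follows by induction on $k$.

For (ii), take the largest $k\le m$ with $|U_k|\le\rho r$. As $|U(S)|\le\rho r$, all short words over $S$ are among $w_1,\dots,w_k$, and so $e$ clears $S$. Moreover, either $|U_{k+1}|>\rho r$ or $U_{k+1}=U(S')$, so the bound on $|e\cap W|$ follows from~\eqref{eq:inside}.
\end{proof}

An \emph{$n$-covering} of a set is a family of $n$-subsets, called \emph{blocks}, such that every $t$-subset lies in some block. R\"odl~\cite{Rodl} proved that, for fixed $n\ge t$, the smallest $n$-covering of an $m$-set has $(1+o(1))\binom mt/\binom nt$ blocks as $m\to\infty$. Hence, if $n\ge j/2$ and $m$ is large in terms of $n$, then
\begin{equation}\label{eq:rodl}
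\text{an $m$-set has an $n$-covering with at most }(1+\eps)(m/n)^t\text{ blocks.}
\end{equation}
Note that a family of edges that clears every block of a covering of $S$ also clears $S$.

\begin{proof}[Proof of Theorem~\ref{thm:edges}]
Let $n=\floor{(1-4\eps)j}$, and fix an $n$-covering of $[M]$ as in~\eqref{eq:rodl} before choosing the labels. If a block is balanced, then Lemma~\ref{lem:block}, with $S=S'=B$ equal to this block and $\rho=1+\eps$, clears it with one edge. We clear every other block with $n^t$ edges. Let $\cF$ consist of all these edges together with $\cF_0$. By Lemma~\ref{lem:confine} we have $\tau(\cF)>t$, and by Lemma~\ref{lem:random},
\[ \Ex|\cF|\le\eps q^t+(1+\eps)(M/n)^t(1+\eta n^t)=(1+O(\eps))q^t. \]
Some labelling therefore gives $|\cF|\le(1+O(\eps))q^t$. As $\eps$ can be taken arbitrarily small, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
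Only the upper bound remains. Let $K_0$ be the constant of Theorem~\ref{thm:edges}, and set $r'=\max\{r,K_0p^{1/t}\}$ and $x=(1+\eps)r'p^{-1/t}$. Then $x\ge K_0$, and $r'/x\ge K_0$ when $p$ is large. If an $r$-uniform hypergraph has cover number greater than $x$, then it has a subhypergraph with at most $(1+\eps)(r'/x)^t\le p$ edges and cover number greater than $t$. Hence $f(r,p,t)\le x\le(1+\eps)(rp^{-1/t}+K_0)$.
\end{proof}

We now supply the postponed proof, whose constants are independent of those fixed above.

\begin{proof}[Proof of Proposition~\ref{prop:kernel}]
We use induction on $k$. Choose edges $e_1,\dots,e_m$ greedily, for as long as possible, so that each $e_i$ misses more than $\eta r/2$ vertices of $F\cap e_1\cap\dots\cap e_{i-1}$. Then $m\le2/\eta$, and every edge of $\cH$ misses at most $\eta r/2$ vertices of
\[ L_0=F\cap e_1\cap\dots\cap e_m. \]
If $k=0$, we may take $X=\emptyset$, $L=L_0$ and $\cF=\{e_1,\dots,e_m\}$, provided that $K\ge2/\eta^2$.

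Now let $k\ge1$, and choose constants
\[ 1/K\ll\eta'\ll1/J\ll\gamma\ll\eta,1/k, \]
where $J$ and $1/\gamma$ are integers. Split $e_1\cup\dots\cup e_m$ into at most $17Jq/\eta$ pieces of size at most $x/(4J)$. For each piece $P$, apply the induction hypothesis, with $k-1$ and $\eta'$, to the $(r,x/2)$-system $\cH-P$ and the set $F$. Call the outcome $X_P$, $L'_P$ and $\cF_P$, and let $L_P=L'_P\cup(F\cap P)$. Every edge of $\cH-(P\cup X_P)$ misses at most $\eta'r+|P|\le2\eta'r$ vertices of $L_P$.

To define $L$, start with $L=L_0$. As long as some piece $P$ has $|L_P\setminus L|>\gamma r$, select that piece and add $L_P$ to $L$. Since $L\subseteq F$, at most $1/\gamma$ pieces are selected. Let $X$ be the union of the sets $P\cup X_P$ over the selected pieces. Then
\[ |X|\le\frac1\gamma\Big(\frac1{4J}+\eta'\Big)x\le\eta x\qquad\text{and}\qquad|L\setminus e|\le\frac{\eta r}2+\frac{2\eta'r}{\gamma}\le\eta r\quad\text{for all }e\in\cH-X, \]
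which gives (a). Furthermore, for every piece $P$, the set $D_P=L_P\setminus L$ has size at most $\gamma r$.

Turning to (b), let $T$ be a set of size at most $k+1$ containing a vertex $u\in F\setminus L$, and suppose that $T$ is eliminated neither by $\{e_1,\dots,e_m\}$ nor by any of the families $\cF_P$. Since $u\notin L_0$, some $e_i$ misses $u$. This edge meets $T$, and so there is a vertex $v\in T\setminus\{u\}$ lying in some piece $P$. If $u\notin L_P$, then $u\notin P$, and $T\setminus P$ is a set of size at most $k$ that meets $F\setminus L'_P$. But then $\cF_P$ eliminates $T$. We conclude that
\begin{equation}\label{eq:pair}
T\text{ contains distinct vertices }v\in P\text{ and }u\in D_P\text{ for some piece }P.
\end{equation}

As the sets $D_P$ are small, such pairs can be covered efficiently, by an argument in the spirit of K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}. We construct a family $\cA$ of sets of size at most $x/2$ such that, whenever $u\in D_P$, the set $P\cup\{u\}$ lies in a member of $\cA$. Divide the pieces into at most $18\gamma q/\eta$ groups, each with at most $s=J/\gamma$ pieces, and consider one group. For $u\in F$, let $d(u)$ be the number of pieces $P$ in this group with $u\in D_P$, so that
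\[ \sum_{u\in F}d(u)\le s\gamma r=Jr. \]
Partition $F$ into at most $2^s$ classes, according to which of these sets $D_P$ a vertex lies in. Let $C$ be a class, and let $d_C$ be the common value of $d(u)$ on $C$. Split $C$ into at most $8|C|/x+1$ parts of size at most $x/4$, and divide the $d_C$ pieces $P$ of the group with $C\subseteq D_P$ into at most $d_C/J+1$ batches of at most $J$ pieces. Each batch spans at most $x/4$ vertices. For every part and every batch, put the union of their vertices into $\cA$. The number of sets contributed by this group is at most
\[ \sum_C\Big(\frac{8|C|}x+1\Big)\Big(\frac{d_C}J+1\Big)\le\frac8x\sum_{u\in F}\Big(\frac{d(u)}J+1\Big)+2^s(s+1)\le17q, \]
and hence $|\cA|\le306\gamma q^2/\eta$.

By~\eqref{eq:pair}, we have $|T\setminus A|\le k-1$ for some $A\in\cA$. Let $\cF$ consist of the edges $e_1,\dots,e_m$, the families $\cF_P$, and, for each $A\in\cA$, the family given by Lemma~\ref{lem:branch} that eliminates all sets with at most $k-1$ vertices outside $A$. Then $\cF$ eliminates all the sets required in (b), and
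\[ |\cF|\le\frac2\eta+\frac{17Jq}{\eta}\cdot\eta'(2q)^k+\frac{306\gamma q^2}{\eta}\cdot C_{k-1}q^{k-1}\le\eta q^{k+1}. \qedhere \]
\end{proof}

\subsection{Subhypergraphs with few vertices}\label{sec:vertices}

We keep the constants and the random labelling from Section~\ref{sec:upper}. The set $W$ will turn out to be of negligible size, so we define the \emph{cost} of a family of edges to be the number of vertices it spans outside $W$.

Lemma~\ref{lem:block} offers a trade-off. If the sets $U(S)$ have size about $\rho r$, then one edge clears about $j/\rho$ labels at a cost of about $(1-\rho)r$. The total cost is then $\rho^t(1-\rho)q^tr$, which explains the constant $\kappa_t$. The difficulty is that $|U(S)|$ need not be concentrated. We get around this by showing that a typical set $S$ can be brought up to the right value by adding a few labels.

\begin{lem}\label{lem:cost}
Every balanced set $B$ of $N$ labels can be cleared at a cost of at most $(\kappa_t+O(\eps))(N/j)^tr$.
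\end{lem}

\begin{proof}
The labelling is fixed throughout this proof. Let $\rho_n=(1-4\eps)j/n$, and call a sequence in $B^n$ \emph{heavy} if its set $S$ of entries satisfies $|U(S)|>\rho_nr$. For $n_0=\floor{(1-6\eps)j}$ we have $\rho_{n_0}\ge1+\eps$, so by Lemma~\ref{lem:block}(i) no sequence in $B^{n_0}$ is heavy. Let $\delta=j^{-t-1}$, and let $n$ be the largest integer with $n_0\le n\le4j$ for which at most a $\delta$-fraction of $B^n$ is heavy. Write $y=j/n$, so that $1/4\le y\le2$.

Take an $n$-covering of $B$ as in~\eqref{eq:rodl}, and apply a uniformly random permutation of $B$ to it. Each block $S$ is then a uniformly random $n$-subset of $B$. A uniformly random sequence in $B^n$ has distinct entries with probability at least $1/2$. Hence any event is at most twice as likely for $S$ as it is for the set of entries of such a sequence.

If $|U(S)|>\rho_nr$, we clear $S$ with $n^t$ edges. This contributes at most $2\delta(4j)^tr\le\eps r$ to the expected cost of the block. Otherwise, Lemma~\ref{lem:block}(ii), with $S'=S$ and $\rho=\rho_n$, clears $S$ with one edge, at a cost of at most $r$. If $n=4j$ this is enough, as the expected total cost is at most $(1+\eps)^24^{-t}(N/j)^tr$, and $4^{-t}\le2^{-t-1}\le\kappa_t$.

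Suppose then that $n<4j$, so that more than a $\delta$-fraction of $B^{n+1}$ is heavy. For $S\subseteq B$, let $d(S)$ be the least number of labels from $B$ that must be added to $S$ to obtain a set $S'$ with $|U(S')|>\rho_{n+1}r$. This is well defined, because heavy sequences exist and $U(S)$ increases with $S$. View $d$ as a function on $B^n$ with the uniform measure. Changing one entry changes $d$ by at most one, so McDiarmid's inequality~\cite{McDiarmid} gives
\[ \mathbb P(d\le\Ex d-a)\le e^{-2a^2/n}\qquad\text{for all }a\ge0. \]
On the other hand, the first $n$ entries of a heavy sequence in $B^{n+1}$ have $d\le1$, and so $\mathbb P(d\le1)>\delta$. It follows that
\[ \Ex d\le1+\sqrt{n\ln(1/\delta)/2}\le\eps^2n. \]
By Markov's inequality, a block $S$ has $d(S)>\eps n$ with probability at most $2\eps$.

If $|U(S)|\le\rho_nr$ and $d(S)\le\eps n$, we choose the edge for $S$ more carefully. Take $S\subseteq S'\subseteq B$ with $|S'|\le(1+\eps)n$ and $|U(S')|>\rho_{n+1}r$. Since $\rho_n|S'|\le(1-2\eps)j$, Lemma~\ref{lem:block}(ii) gives an edge $e$ that clears $S$ and satisfies
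\[ |e\cap W|\ge(\rho_{n+1}-\eps)r\ge(y-O(\eps))r. \]
Altogether, the expected cost of a block is at most $(\max\{1-y,0\}+O(\eps))r$. There are at most $(1+\eps)y^t(N/j)^t$ blocks, and $y^t\max\{1-y,0\}\le\kappa_t$. Some permutation therefore achieves the claimed cost.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vertices}]
Fix an $N$-covering of $[M]$ as in~\eqref{eq:rodl} before choosing the labels. Clear each balanced block using Lemma~\ref{lem:cost}, and each other block with $N^t$ edges. Together with $\cF_0$, these edges form a family $\cF$ with $\tau(\cF)>t$, by Lemma~\ref{lem:confine}. We have $|W|\le tM^{t-1}r\le\eps q^tr$, so the expected number of vertices spanned by $\cF$ is at most
\[ \eps q^tr+r\,\Ex|\cF_0|+(1+\eps)\Big(\frac MN\Big)^t\left((\kappa_t+O(\eps))\Big(\frac Nj\Big)^t+\eta N^t\right)r=(\kappa_t+O(\eps))q^tr. \]
We have thus shown that, for every $\zeta>0$, an $(r,x)$-system with $x$ and $r/x$ sufficiently large has a subhypergraph with cover number greater than $t$ that spans at most $(1+\zeta)\kappa_tr^{t+1}/x^t$ vertices.

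Now take $x=(1+\zeta)(\kappa_tr^{t+1}/p)^{1/t}$. The hypotheses of the theorem say precisely that $x\to\infty$ and $r/x\to\infty$, and the subhypergraph above spans at most $p$ vertices. Hence $g(r,p,t)\le x$ eventually. Since $\zeta$ was arbitrary, this matches the lower bound from Section~\ref{sec:lower}.
\end{proof}

\section{Further variants and open problems}\label{sec:further}

We have found the asymptotics of $f(r,p,t)$ for fixed $t$ and large $p$, and of $g(r,p,t)$ for fixed $t$ and $r\ll p\ll r^{t+1}$. Our results do not give the exact constants when $p$ is fixed in the first problem, or when $p/r$ is fixed in the second. For instance, Erd\H{o}s asked whether $f(r,p,2)/r$ converges as $r\to\infty$ for each $p$, and whether the limit is $3/4$ when $p=7$ (see~\cite[Problem~644]{Bloom}). Theorem~\ref{thm:main} shows that the lower and upper limits are both $(1+o(1))/\sqrt p$, but not that they are equal. Similarly, we do not improve the bounds of roughly $3r/16$ and $r/5$ on $g(r,3r-3,1)$ from~\cite{EHT} (see~\cite[Problem~616]{Bloom}).

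The induction in Proposition~\ref{prop:kernel} also makes our error terms decay very slowly. The complete hypergraph on $r+x$ vertices needs at least $(r/x+1)^t$ edges to certify $\tau>t$, and it is natural to ask whether this is correct to second order.

\begin{prob}
For fixed $t\ge2$, is it true that $\limsup_{r\to\infty}f(r,p,t)/r=p^{-1/t}+O(p^{-2/t})$?
\end{prob}

\subsection{Monochromatic covers}

Since our lower bound is $r$-partite, the standard correspondence between partite hypergraphs and edge-colourings (see~\cite{BKS,Kiraly}) gives a sharp statement about monochromatic components. A vertex incident to no edge of some colour counts as a component of that colour.

\begin{cor}
For every $t\ge1$ and $\eps>0$ there is some $K$ such that the following holds for all $p\ge K$. If any $p$ vertices of an $r$-edge-coloured multigraph can be covered by at most $t$ monochromatic components, then all of its vertices can be covered by at most $(1+\eps)rp^{-1/t}+K$ monochromatic components. There are such multigraphs that require at least $rp^{-1/t}$ components.
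\end{cor}

\begin{proof}
Form a hypergraph whose vertices are the monochromatic components, with an edge for each vertex of the multigraph, consisting of the $r$ components that contain it. This hypergraph has property $(p,t)$, and Theorem~\ref{thm:main} gives the upper bound. Conversely, take the $r$-partite hypergraph from Theorem~\ref{thm:main}, and join two of its edges in colour $i$ whenever they meet in the $i$th part. The components of colour $i$ then correspond to the non-isolated vertices of that part.
\end{proof}

\subsection{Bounded cover numbers}

Theorem~\ref{thm:edges} requires $x$ to be large, because we need to cut a set of size $x$ into many pieces. For a fixed integer $x\ge t$, complete hypergraphs show that $\binom{r+x}{t}/\binom xt$ edges may be needed. Bollob\'as's theorem~\cite{Bollobas} says that this is exact when $x=t$, and Theorem~\ref{thm:edges} says that, for large $r$, it is correct up to a factor that tends to $1$ as $x$ grows. We do not know what happens in between.

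\begin{prob}
Fix $x>t\ge2$ and let $r\to\infty$. Does every $r$-uniform hypergraph with cover number greater than $x$ have a subhypergraph with cover number greater than $t$ and at most $(1+o(1))\binom rt/\binom xt$ edges?
\end{prob}

\end{document}
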